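\documentclass[reqno,12pt,letterpaper]{amsart}
\usepackage{amsmath,amssymb,amsthm,mathtools}
\usepackage[T1]{fontenc}
\usepackage[utf8]{inputenc}
\usepackage[colorlinks=true]{hyperref}

\newtheorem{proposition}{Proposition}[section]
\newtheorem{theorem}[proposition]{Theorem}
\newtheorem{lemma}[proposition]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}[proposition]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\cC}{\mathcal{C}}

\title[Robust absence of conjugate points]{On the robust absence of conjugate points for thermostats}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $(M,g,\lambda)$ be a thermostat on a closed oriented surface. Echevarría Cuesta and Marshall Reber state that it is projectively Anosov if no $\cC^2$-small perturbation of $\lambda$ has conjugate points. We give a short proof of this conclusion for the $\cC^1$-topology, and for the finer topology that also controls second derivatives along the geodesic and vertical vector fields. We do not obtain the full $\cC^2$ statement. We reduce it to the case of a rapidly recurrent non-closed orbit, and we point out a gap in the original proof. We also give a short proof, in full generality, of their theorem on reversible thermostats.
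\end{abstract}

\maketitle

\section{Introduction}

Let $SM$ be the unit tangent bundle of a closed oriented Riemannian surface $(M,g)$, with geodesic vector field $X$ and vertical vector field $V$. A function $\lambda\in\cC^\infty(SM,\R)$ determines a \textit{thermostat} $(M,g,\lambda)$, whose flow $\{\varphi_t\}_{t\in\R}$ is generated by $F\coloneqq X+\lambda V$. Its orbits project under $\pi:SM\to M$ to the unit-speed curves $\gamma$ of geodesic curvature $\lambda(\gamma,\dot\gamma)$. The thermostat has \textit{no conjugate points} if, for each $x\in M$, the exponential map $tv\mapsto\pi(\varphi_t(v))$, with $t\geq0$ and $v\in S_xM$, is a local diffeomorphism.

The thermostat is \textit{projectively Anosov} if $T(SM)/\R F$ is the sum of two continuous invariant line bundles $\mathcal E_s$ and $\mathcal E_u$ such that, for some $C,c>0$,
\begin{equation}\label{eq:domination}
\Vert d\varphi_t|_{\mathcal E_s(v)}\Vert\,\Vert d\varphi_{-t}|_{\mathcal E_u(\varphi_t(v))}\Vert\leq Ce^{-ct},\qquad v\in SM,\ t\geq0.
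\end{equation}
As in \cite{EMR}, we write $B(M,g)$ for the set of $\lambda$ without conjugate points and $D(M,g)$ for the set of projectively Anosov $\lambda$.

Ruggiero \cite{Ru} proved that a metric in the $\cC^2$-interior of the metrics without conjugate points is Anosov, and a Hamiltonian version appears in \cite{CIS}. For thermostats, Echevarría Cuesta and Marshall Reber \cite[Theorem 1.1]{EMR} state that the $\cC^2$-interior of $B(M,g)$ lies in $D(M,g)$. Their argument uses an index form, Green bundles in the cotangent bundle, and their extension \cite[Theorem 1.6]{EMR2} of Eberlein's criterion \cite{Eb}.

These statements differ by one derivative. A $\cC^2$-small change of a metric or a Hamiltonian is a $\cC^1$-small change of the vector field, whereas $\lambda$ is itself a coefficient of $F$. The direct counterpart of Ruggiero's theorem therefore concerns the $\cC^1$-topology on $\lambda$. Our first result goes somewhat beyond this. Define the \textit{$\cC^2_*$-topology} by the norm
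\[
\Vert\phi\Vert_*\coloneqq\Vert\phi\Vert_{\cC^1}+\sum_{Y,Z\in\{X,V\}}\Vert YZ\phi\Vert_{\cC^0}.
\]
It lies between the $\cC^1$- and $\cC^2$-topologies.

\begin{theorem}\label{theorem:interior}
Every $\lambda$ in the $\cC^2_*$-interior of $B(M,g)$ belongs to $D(M,g)$. In particular, so does every $\lambda$ in the $\cC^1$-interior.
\end{theorem}

The proof is one Sturm comparison. As in Franks' lemma \cite{Fr}, we change the derivative of $F$ along an orbit segment without moving the segment. We then compare with the broken Jacobi field used in \cite{EMR}. This bounds the angle between the Green bundles from below, uniformly on $SM$, and integrating the bound gives \eqref{eq:domination}. No index form or Eberlein criterion is needed, and closed orbits require no separate treatment.

Theorem \ref{theorem:interior} is weaker than the statement in \cite{EMR}, because the $\cC^2$-interior could be larger than the $\cC^2_*$-interior. \emph{We have not been able to prove the full $\cC^2$ statement.} As explained in Remark \ref{remark:gap}, the argument in \cite{EMR} does not establish it either. For the usual topologies, our proof leaves only the following possibility. Here $v$ is \textit{recurrent} if $\varphi_{t_j}(v)\to v$ for some sequence with $|t_j|\to\infty$.

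\begin{theorem}\label{theorem:ck}
Let $k\geq2$ be an integer and let $\lambda$ be in the $\cC^k$-interior of $B(M,g)$.
\begin{enumerate}
\item[(a)] The Green bundles are transverse at every periodic point and at every non-recurrent point.
\item[(b)] Either $\lambda\in D(M,g)$, or there are a non-periodic point $v$, at which the Green bundles coincide, and a constant $C$ such that
\[
\min_{1\leq|t|\leq T}d(\varphi_t(v),v)\leq CT^{-1/(k-1)}\qquad\text{for all }T\geq1.
\]
\end{enumerate}
\end{theorem}

The other main result of \cite{EMR} concerns \textit{reversible} thermostats, for which $\varphi_{-t}(-v)=-\varphi_t(v)$. The \textit{non-wandering set} $\Omega$ consists of the points $v$ for which there are $w_j\to v$ and $t_j\to\infty$ with $\varphi_{t_j}(w_j)\to v$. It is flow-invariant.

\begin{theorem}[{\cite[Theorem 1.2]{EMR}}]\label{theorem:reversible}
If a thermostat is reversible and projectively Anosov, then no orbit in $\Omega$ has conjugate points.
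\end{theorem}

We recover this theorem in full. The idea is the winding argument of Mañé \cite{Ma} and Paternain (see \cite[Chapter 2]{Pa}), as in \cite{EMR}. One identity for an angle function replaces the Maslov index and the construction of closed pseudo-orbits.

\section{Thermostats robustly without conjugate points}

\subsection{Preliminaries}

Put $H\coloneqq[V,X]$, and let $\beta$ be the $1$-form with $\beta(H)=1$ and $\beta(X)=\beta(V)=0$. The relations $[V,H]=-X$ and $[X,H]=K_gV$, where $K_g$ is the Gaussian curvature, give
\[
[F,V]=-H-V(\lambda)V,\qquad [F,H]=-\lambda F+\kappa V,\qquad \kappa\coloneqq K_g-H\lambda+\lambda^2.
\]
Hence a vector transported by $d\varphi_t$ has the form $yH+\dot yV$ modulo $F$, where $y$ solves the Jacobi equation
\begin{equation}\label{eq:jacobi}
\ddot y-V(\lambda)\dot y+\kappa y=0
\end{equation}
along the orbit; see \cite[Section 2]{MP}. The exponential map is singular at $tv$, with $t>0$, exactly when $d\varphi_t(V(v))\in\R V+\R F$. Thus $\lambda\in B(M,g)$ if and only if each non-trivial solution of \eqref{eq:jacobi} has at most one zero. We use the norm on $T(SM)/\R F$ that makes $(H,V)$ orthonormal.

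For the rest of this section, fix $\lambda\in B(M,g)$. Along the orbit of a given $v$, write
\[
A(t)\coloneqq\int_0^tV(\lambda)(\varphi_s(v))\,ds.
\]
We need the following classical bound.

\begin{lemma}\label{lemma:riccati}
There is a constant $R$ with the following property. Suppose that $y$ solves \eqref{eq:jacobi} with $\kappa$ replaced by $\kappa+q$, where $|q|\leq1$, and has no zero in $(t-1,t+1)$. Then $|\dot y(t)/y(t)|\leq R$.
\end{lemma}

\begin{proof}
The function $r=\dot y/y$ solves the Riccati equation $\dot r=-r^2+V(\lambda)r-\kappa-q$. Choose $R\geq2$ so that the right-hand side is at most $-r^2/2$ whenever $|r|\geq R$. In that range, $1/r$ has derivative at least $1/2$. So $r(t)<-R$ would force $r$ to blow up in $(t,t+1)$, and $r(t)>R$ would force it to blow up in $(t-1,t)$.
\end{proof}

\subsection{Green bundles}

We recall the construction of Hopf \cite{Ho} and Green \cite{Gr}. For $T\neq0$, let $y_T$ be the solution of \eqref{eq:jacobi} along the orbit of $v$ with $y_T(0)=1$ and $y_T(T)=0$. Its slope $r_T(v)\coloneqq\dot y_T(0)$ is continuous in $(T,v)$. It is injective in $T$, since there are no conjugate points, and $r_T\sim-1/T$ as $T\to0$. It follows that the monotone limits $r_s\coloneqq\lim_{T\to\infty}r_T$ and $r_u\coloneqq\lim_{T\to\infty}r_{-T}$ exist and satisfy
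\begin{equation}\label{eq:order}
r_T<r_s\leq r_u<r_{-T},\qquad T>0.
\end{equation}
For $T\geq1$, all four functions are bounded by $R$ in absolute value.

The \textit{Green bundles} are the lines $G_s\coloneqq\R(H+r_sV)$ and $G_u\coloneqq\R(H+r_uV)$ in $T(SM)/\R F$. They are invariant, because $d\varphi_t$ takes the line of slope $r_T(v)$ to the line of slope $r_{T-t}(\varphi_t(v))$.

\begin{lemma}\label{lemma:domination}
If $r_u-r_s\geq c$ on $SM$ for some constant $c>0$, then $\lambda\in D(M,g)$.
\end{lemma}

\begin{proof}
Solutions in $G_s$ satisfy $\dot y=r_sy$, and solutions in $G_u$ satisfy $\dot y=r_uy$. For the splitting $G_s\oplus G_u$, the left-hand side of \eqref{eq:domination} is therefore at most
\[
(1+R^2)\exp\int_0^t(r_s-r_u)(\varphi_\sigma(v))\,d\sigma\leq(1+R^2)e^{-ct}.
\]
For continuity, let $T\geq1$ and $r=\dot y_T/y_T$. On $[0,T)$, the quotient $(r_s-r)/(r_u-r)$ lies in $(0,1)$ by \eqref{eq:order}. By the Riccati equation, its logarithmic derivative is $r_u-r_s\geq c$. Hence $0<r_s-r_T\leq2Re^{-cT}$, so $r_s$ is a uniform limit of continuous functions. The same argument in negative time applies to $r_u$.
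\end{proof}

\subsection{The perturbation}

Around each $v\in SM$, we use the flow box
\[
(t,x)\mapsto\varphi_t\big(e^{x_1H}e^{x_2V}v\big),\qquad |t|\leq\tau,\quad x=(x_1,x_2),\quad|x|\leq\tau.
\]
By compactness, we can fix $\tau\in(0,1]$ so that all these maps are embeddings. Their derivatives of each order, and those of their inverses, are bounded independently of $v$.

Let $T\geq2$. The orbit segment $\Gamma\coloneqq\varphi_{[-T,T]}(v)$ meets only finitely many of the lines $x=\text{const}$, since these are disjoint orbit arcs of duration $2\tau$. Let $\delta=\delta_T(v)$ be the least non-zero value of $|x|$ among the lines it meets, or $\tau$ if it meets only the axis $x=0$. Fix a smooth function $\chi:\R\to[0,1]$, supported in $(-1,1)$ and equal to $1$ on $[-1/2,1/2]$. Define
\[
b\coloneqq\chi(t/\tau)\,\chi(|x|/\delta),
\]
extended by zero to $SM$. Then $\Gamma$ meets the support of $b$ only on the axis.

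\begin{lemma}\label{lemma:perturbation}
There are $\phi,\psi\in\cC^\infty(SM,\R)$ such that $\phi=\psi=0$ and $d\phi=d\psi=b\beta$ at all points of $\Gamma$, and
\[
\Vert\phi\Vert_*\leq C_*,\qquad\Vert\psi\Vert_{\cC^k}\leq C_k\,\delta^{1-k}\quad(k\geq1).
\]
The constants $C_*$ and $C_k$ do not depend on $v$ or $T$.
\end{lemma}

\begin{proof}
Let $h(t,x)\coloneqq\beta_{(t,0)}(x_1\partial_{x_1}+x_2\partial_{x_2})$. On the axis we have $h=0$ and, since $\beta(F)=0$, also $dh=\beta$. Thus
\[
\psi\coloneqq bh,\qquad\phi\coloneqq bS,\qquad\text{where }S\coloneqq\delta^2\sin(h/\delta^2),
\]
have the required values and differentials on $\Gamma$.

The derivatives of $b$ of order $j$ are $O(\delta^{-j})$, and those of $h$ are $O(1)$. The functions $h$, $Xh$ and $Vh$ vanish on the axis, so they are $O(\delta)$ on the support of $b$. There, for $Y,Z\in\{X,V\}$,
\[
S=O(\delta^2),\qquad dS=O(1),\qquad YS=O(\delta),\qquad YZS=O(1).
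\]
Both bounds now follow from the Leibniz rule.
\end{proof}

\begin{proposition}\label{proposition:comparison}
There is $c_0>0$, independent of $v$ and $T$, such that if $0<\eta\leq1$ and either $\lambda-\eta\phi$ or $\lambda-\eta\psi$ lies in $B(M,g)$, then
\[
r_{-T}(v)-r_T(v)\geq c_0\eta.
\]
\end{proposition}

\begin{proof}
The perturbation vanishes on $\Gamma$, so $\Gamma$ is also an orbit segment of the perturbed thermostat. Along $\Gamma$, its Jacobi equation is \eqref{eq:jacobi} with $\kappa+\eta b$ in place of $\kappa$. Take the perturbed Jacobi solution $y$ with $y(-T-1)=0$ and $y(0)=1$. It is positive on $[-T,T]$.

Let $f$ equal $y_{-T}$ on $[-T,0]$ and $y_T$ on $[0,T]$, and put $W\coloneqq e^{-A}(\dot fy-f\dot y)$. Then $W(-T)>0>W(T)$, and $\dot W=\eta e^{-A}bfy\geq0$ away from $t=0$. Therefore
\[
r_{-T}(v)-r_T(v)=W(0^-)-W(0^+)>\eta\int_{-T}^Te^{-A}bfy\,dt.
\]
For $|t|\leq\tau/2$ we have $b=1$, and Lemma \ref{lemma:riccati} gives $f,y\geq e^{-R}$. So we may take $c_0\coloneqq\tau\exp(-2R-\Vert V\lambda\Vert_{\cC^0})$.
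\end{proof}

\subsection{Proof of Theorem \ref{theorem:interior}}

Let $\lambda$ be in the $\cC^2_*$-interior of $B(M,g)$. By Lemma \ref{lemma:perturbation}, there is a single $\eta\in(0,1]$ such that $\lambda-\eta\phi\in B(M,g)$ for all $v$ and $T$. Letting $T\to\infty$ in Proposition \ref{proposition:comparison} gives $r_u-r_s\geq c_0\eta$ on $SM$. By Lemma \ref{lemma:domination}, $\lambda\in D(M,g)$. \qed

\subsection{Proof of Theorem \ref{theorem:ck}}

Part (b) uses one more lemma. Its proof is the usual compactness argument that produces a bounded Jacobi field (compare \cite{Eb}), applied to the damped equation of \cite{EMR2}.

\begin{lemma}\label{lemma:rate}
If $\lambda\in B(M,g)\setminus D(M,g)$, then there is $v\in SM$ such that $r_{-T}(v)-r_T(v)\leq2/T$ for all $T>0$.
\end{lemma}

\begin{proof}
The substitution $z=e^{-A/2}y$ turns \eqref{eq:jacobi} into
\begin{equation}\label{eq:damped}
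\ddot z+\tilde\kappa z=0,\qquad\tilde\kappa\coloneqq\kappa+FV\lambda/2-(V\lambda)^2/4,
\end{equation}
and it replaces each slope $r$ by $\tilde r\coloneqq r-V\lambda/2$.

By Lemma \ref{lemma:domination}, there are $v_n$ and $T_n>0$ with $r_{-T_n}(v_n)-r_{T_n}(v_n)\to0$. Let $f_n$ be the corresponding broken solutions, as in the proof of Proposition \ref{proposition:comparison}. Divide $e^{-A/2}f_n$ by its maximum, which is at least $1$, and move the origin of time to a maximum point. We obtain functions $z_n:[t_n^-,t_n^+]\to[0,1]$ with $z_n(0)=1$ and $z_n(t_n^\pm)=0$. Each solves \eqref{eq:damped} along the orbit of some point $w_n$, except for one jump of $\dot z_n$, whose size tends to zero. Since $0$ is a maximum point, $\dot z_n(0^\pm)\to0$.

Pass to a subsequence with $w_n\to v$ and $t_n^\pm\to t^\pm\in[-\infty,\infty]$, and extend each $z_n$ to $\R$ by \eqref{eq:damped}. By Gr\"onwall's inequality, $z_n$ converges locally uniformly to the solution $z$ along the orbit of $v$ with $z(0)=1$ and $\dot z(0)=0$. This solution vanishes at each finite endpoint $t^\pm$. As its zeros are simple, it satisfies $0<z\leq1$ on $(t^-,t^+)$.

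Since $z$ has at most one zero, one endpoint is infinite. Suppose that $t^+=\infty$, the other case being symmetric. For $T>0$, the solution $z(t)\int_t^Tz^{-2}$ vanishes at $T$, so
\[
\tilde r_T(v)=-\Big(\int_0^Tz^{-2}\Big)^{-1}\in[-1/T,0).
\]
Thus $\tilde r_s(v)=0$. If $t^-$ were finite, we would also have $\tilde r_{t^-}(v)=\dot z(0)=0$, contradicting \eqref{eq:order}. So $t^-=-\infty$, and the same formula gives $\tilde r_{-T}(v)\leq1/T$.
\end{proof}

Now let $\lambda$ be in the $\cC^k$-interior of $B(M,g)$. By Lemma \ref{lemma:perturbation}, we may apply Proposition \ref{proposition:comparison} to $\psi$, with $\eta$ a small fixed multiple of $\delta^{k-1}$. This gives $c>0$ such that
\begin{equation}\label{eq:ck}
r_{-T}(v)-r_T(v)\geq c\,\delta_T(v)^{k-1},\qquad v\in SM,\ T\geq2.
\end{equation}
If $r_u(v)=r_s(v)$, then $\delta_T(v)\to0$. The orbit of $v$ then contains infinitely many lines of the flow box, and they accumulate on the axis. So $v$ is recurrent and not periodic, which proves (a).

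For (b), suppose that $\lambda\notin D(M,g)$ and take $v$ from Lemma \ref{lemma:rate}. Then $r_u(v)=r_s(v)$, so $v$ is not periodic, and \eqref{eq:ck} gives $\delta_T(v)=O(T^{-1/(k-1)})$. For large $T$, some point $(0,x)$ of the flow box with $|x|=\delta_{T-1}(v)$ equals $\varphi_t(v)$, where $\tau<|t|\leq T$. Its distance to $v$ is $O(T^{-1/(k-1)})$. Since $v$ is not periodic, this forces $|t|\geq1$ once $T$ is large. Increasing $C$ covers the remaining values of $T$. \qed

\begin{remark}\label{remark:gap}
The width of the tube is also an obstacle in \cite[Section 2.4]{EMR}. The perturbation used there is a bump function $\phi_\varepsilon$ of height $\sqrt\varepsilon$, supported in a tube of radius $\delta$ around an orbit segment. Its $\cC^2$-norm is thus at least a constant times $\sqrt\varepsilon\,\delta^{-2}$. The radius is chosen after $\varepsilon$ and $T$. It must be small enough to keep the perturbed orbit near the original one and to avoid the returns of the orbit up to time $T$, and no lower bound on it is given. The assertion that $\Vert\phi_\varepsilon\Vert_{\cC^2}\to0$ requires $\delta/\varepsilon^{1/4}\to\infty$, and so it is not justified. The construction guarantees smallness only in $\cC^0$. We do not claim that the $\cC^2$ statement is false. Proving it amounts to excluding the second alternative of Theorem \ref{theorem:ck}(b) for $k=2$.
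\end{remark}

\section{The reversible case}

\subsection{An angle function}

Let $(M,g,\lambda)$ be reversible and projectively Anosov. We no longer assume that $\lambda\in B(M,g)$. Write $\mathcal E_s=\R(\sin\theta\,H+\cos\theta\,V)$, where $\theta:SM\to\R/\pi\Z$ is continuous. By \eqref{eq:jacobi}, along each orbit
\[
\dot\theta=\cos^2\theta-V(\lambda)\sin\theta\cos\theta+\kappa\sin^2\theta.
\]
In particular, $\dot\theta=1$ at every zero of $\theta$.

Let $n(w,t)$ be the increment of a real lift of $\theta$ along $\varphi_{[0,t]}(w)$. If $\theta\neq0$ at both ends, and we represent these two values in $(0,\pi)$, then
\begin{equation}\label{eq:count}
n(w,t)=\pi\,\#\{s\in[0,t]\mid\theta(\varphi_s(w))=0\}+\theta(\varphi_t(w))-\theta(w).
\end{equation}
Let $m(w)$ be the increment of $\theta$ along the half-turn $\sigma\mapsto e^{\sigma V}w$, $0\leq\sigma\leq\pi$, from $w$ to $-w$. It is continuous in $w$. The total increment around the boundary of the rectangle $(s,\sigma)\mapsto e^{\sigma V}\varphi_s(w)$, defined on $[0,t]\times[0,\pi]$, is zero. By reversibility, the side $\sigma=\pi$, run backwards, is the orbit segment starting at $-\varphi_t(w)$. Hence
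\begin{equation}\label{eq:flip}
n(w,t)+n(-\varphi_t(w),t)=m(w)-m(\varphi_t(w)).
\end{equation}

\subsection{Proof of Theorem \ref{theorem:reversible}}

Suppose that $\theta$ vanishes at a point of $\Omega$. Zeros of $\theta$ are isolated along orbits. Moving slightly backwards, we therefore find $v\in\Omega$ with $\theta(v)\neq0$ and $\theta(-v)\neq0$, whose orbit crosses $\{\theta=0\}$ at a time in $(0,1)$. All nearby orbits then cross it at a time in $(0,1)$ too.

Take $w_j\to v$ and $t_j\to\infty$ with $\varphi_{t_j}(w_j)\to v$. By \eqref{eq:count},
\[
n(w_j,t_j)\geq\pi-o(1),\qquad n(-\varphi_{t_j}(w_j),t_j)\geq-o(1).
\]
By \eqref{eq:flip}, the sum of these two quantities tends to zero, which is a contradiction.

So $\theta$ has no zero on $\Omega$. Along each orbit in $\Omega$, the bundle $\mathcal E_s$ thus provides a nowhere-vanishing solution of \eqref{eq:jacobi}. By Sturm's separation theorem, no non-trivial solution along that orbit vanishes twice. \qed

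\end{document}
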